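\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newenvironment{ass}[1]{\par\medskip\noindent\textsc{Assumption #1.}\ }{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hV}{\widehat V}
\newcommand{\bV}{\overline V}
\newcommand{\tV}{\widetilde V}
\newcommand{\hF}{\widehat F_{n,T}}
\newcommand{\hQ}{\widehat Q_{n,T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\stackrel{\mathbb P}{\longrightarrow}}

\title{Volatility occupation times and upcrossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence rates found by Li, Todorov and Tauchen for their estimator of the occupation time and the quantiles of stochastic volatility. The local variance estimates are uniformly close to the block averages of the variance process, and Doob's upcrossing argument shows that this process crosses a given narrow band in only a few blocks. These two facts yield the result. The proof applies whenever the variance is a semimartingale, and it removes from the original rate the term that depends on the activity of the volatility jumps.
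\end{abstract}

\section{Introduction}

A standard model for the log-price of an asset is the It\^o semimartingale
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,
\end{equation}
in which $W$ is a Brownian motion, $J$ collects the jumps, and the spot variance $V=\sigma^2$ is latent. Observations of $X$ on a fine grid of $[0,T]$ allow one to recover $\int_0^TV_s\,ds$ despite the jumps \cite{Ma}, and likewise $\int_0^Tg(V_s)\,ds$ for smooth $g$ \cite{JP,JR}. Taking $g$ to be an indicator gives the volatility occupation time
\[
F_T(x)=\int_0^T1_{\{V_s\le x\}}\,ds,\qquad x\in\R,
\]
to which arguments based on Taylor expansion do not apply.

Li, Todorov and Tauchen \cite{LTT} estimate $F_T$ by the occupation time of local variance estimates computed on blocks of length $u_n$. Their main result (Theorems 4 and 5 of \cite{LTT}) bounds the error, pointwise and uniformly in $x$, when both $X$ and $V$ may jump. Their proof splits the jumps of $V$ at a shrinking threshold, discards the blocks with a large jump, bounds the oscillation of the remaining process, and optimizes the threshold. The resulting rate deteriorates with the activity of the volatility jumps, and its optimality is left open there.

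This paper proves that result without examining the jumps of $V$. The idea is as follows. Each local estimate is close to the average of $V$ over its block, and $V$ must take values on both sides of that average. So if an estimate is below $x$ while $V$ rises appreciably above $x$ in the same block, then $V$ crosses a band of some width $\eps$ near $x$. A semimartingale makes at most about $1/\eps$ such crossings, which spoil a total time of about $u_n/\eps$. The error is thus of order $\eps+u_n/\eps$, provided $\eps$ exceeds the error of the local estimates. This gives Theorem~\ref{thm:main} below, with weaker hypotheses and a better rate than in \cite{LTT}. The consistency theorem and the uniform approximation theorem of \cite{LTT} follow from the same estimates, and we include them.

Our ingredients have clear precedents. Bracketing the estimator between shifts of $F_T$ is the device of Lemma~2 in \cite{LTT}, where it is credited to M.~Reiss. We also follow \cite{LTT} in treating the price jumps by a maximal inequality, but an elementary bound replaces their appeal to Lemma 13.2.6 of \cite{JP}. Comparing local estimates with block averages, uniformly over blocks, is the basis of the spatial localization method of \cite{LTT17}; see also \cite{CLXY}. The crossing bound is Doob's argument \cite{Doob}, and a maximal inequality over all levels was obtained for continuous martingales by Barlow \cite{Barlow}. What appears to be new is the use of crossings to pass from block averages to occupation times. Later work on this problem has developed a different estimator \cite{LTT16}, allowed for noisy prices \cite{CTV}, and extended uniform consistency to other test functions and models \cite{LZL,CLXY}.

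Section~\ref{sec:setup} lists the assumptions. The estimator and its consistency are the subject of Section~\ref{sec:est}, and the rates are stated in Section~\ref{sec:rate}. Concluding remarks are in Section~\ref{sec:concl}, and the proofs are in Section~\ref{sec:pf}.

\section{Setup and assumptions}\label{sec:setup}

We work on a filtered probability space satisfying the usual conditions. In (\ref{eq:X}),
\[
J_t=\int_0^t\!\!\int_\R\delta(s,z)1_{\{|\delta(s,z)|\le1\}}(\mu-\nu)(ds,dz)
+\int_0^t\!\!\int_\R\delta(s,z)1_{\{|\delta(s,z)|>1\}}\mu(ds,dz).
\]
Here $\delta$ is predictable, and $\mu$ is a Poisson measure with compensator $\nu(ds,dz)=ds\otimes\lambda(dz)$ for a $\sigma$-finite measure $\lambda$. The condition on $X$ is that of \cite{LTT}.

\begin{ass}{A}
The processes $b$ and $\sigma$ are adapted, $b$ is locally bounded and $\sigma$ is c\`adl\`ag. For some $r\in[0,2]$ there are stopping times $\tau_m\uparrow\infty$ and nonrandom functions $\Gamma_m$ such that $\int\Gamma_m^r\,d\lambda<\infty$ and $|\delta(t,z)|\wedge1\le\Gamma_m(z)$ for $t\le\tau_m$.
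\end{ass}

The next two conditions serve for pointwise and for uniform rates, respectively.

\begin{ass}{B}
At the given point $x$, the function $F_T$ is a.s.\ differentiable.
\end{ass}

\begin{ass}{B$'$}
Almost surely, $F_T$ has a continuous derivative $f_T$ on $\R$.
\end{ass}

Assumption B$'$ is as in \cite{LTT}. Assumption B is weaker than its namesake there, which asks for a density near $x$ with locally bounded expectation. For the dynamics of volatility, our main theorem needs only the following.

\begin{ass}{C}
$V$ is a semimartingale.
\end{ass}

This is implied by the condition imposed in \cite{LTT}, which we record for comparison and for use in Theorem~\ref{thm:cont}.

\begin{ass}{C$'$}
We have
\[
d\sigma_t=\tilde b_t\,dt+\tilde\sigma_t\,dW_t+\tilde\sigma'_t\,dW'_t+\int_\R\tilde\delta(t,z)(\mu-\nu)(dt,dz),
\]
with $W'$ a Brownian motion orthogonal to $W$ and with $\tilde b,\tilde\sigma,\tilde\sigma'$ adapted and locally bounded. The predictable function $\tilde\delta$ obeys the condition placed on $\delta$ in Assumption A, with an exponent $\tilde r\in(0,2]$ in place of $r$.
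\end{ass}

\section{The estimator and its consistency}\label{sec:est}

The data are the increments $\Delta_j^nX=X_{j\Delta_n}-X_{(j-1)\Delta_n}$ within $[0,T]$, where $T$ is fixed and $\Delta_n\to0$. Take integers $k_n\to\infty$ such that $u_n=k_n\Delta_n\to0$. For $0\le i<\lfloor T/u_n\rfloor$, the $i$th block is $I_i=[iu_n,(i+1)u_n)$, and its increments have indices in $\mathcal J_i=\{ik_n+1,\dots,(i+1)k_n\}$. The blocks cover $[0,T_n)$, where $T_n=\lfloor T/u_n\rfloor u_n$. The truncation levels may depend on the whole sample. They are always subject to the following condition, which is implied by Assumption D of \cite{LTT}.

\begin{ass}{D}
$v_{n,t}=\alpha_{n,t}\Delta_n^\varpi$, where $\varpi\in(0,1/2)$, $\alpha_{n,t}>0$ and $\sup_{t\le T}(\alpha_{n,t}\vee\alpha_{n,t}^{-1})=O_p(1)$.
\end{ass}

Put
\[
\hV_{n,i}=\frac1{u_n}\sum_{j\in\mathcal J_i}(\Delta_j^nX)^21_{\{|\Delta_j^nX|\le v_{n,iu_n}\}}.
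\]
Let $\hV_t=\hV_{n,i}$ for $t\in I_i$, and use the value of the last block on $[T_n,T]$. The estimator of \cite{LTT} is
\[
\hF(x)=\int_0^T1_{\{\hV_s\le x\}}\,ds.
\]
For $\alpha\in(0,T)$, the quantile $Q_T(\alpha)=\inf\{x:F_T(x)\ge\alpha\}$ is estimated by $\hQ(\alpha)=\inf\{x:\hF(x)\ge\alpha\}$.

When $X$ is continuous, \emph{every result below also holds for the estimators formed without truncation}, denoted with a star in \cite{LTT}. Indeed, (\ref{eq:small}) below shows that the two versions then coincide with probability approaching one (w.p.a.1).

The first result is Theorem 1 of \cite{LTT}. It is not needed for the rates.

\begin{theorem}\label{thm:cons}
If Assumption A holds with $r=2$ and $F_T$ is a.s.\ continuous, then $\sup_x|\hF(x)-F_T(x)|\pto0$.
\end{theorem}

\section{Rate of convergence of $\hF$}\label{sec:rate}

Throughout this section Assumption A holds, $p=1\vee r$, and
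\begin{equation}\label{eq:gamma}
k_n\asymp\Delta_n^{-\gamma},\qquad r\varpi+p(1-2\varpi)<\gamma<1.
\end{equation}
We set
\begin{equation}\label{eq:an}
a_n=\Delta_n^{\gamma/2-\iota}\vee\Delta_n^{(1-\gamma)/2-\iota}\vee\Delta_n^{(\gamma-r\varpi)/p-(1-2\varpi)},
\end{equation}
where $\iota>0$ is any constant small enough that $a_n\to0$. If $X$ is continuous, the third term is deleted and any $\gamma\in(0,1)$ is allowed.

The range (\ref{eq:gamma}) is that of \cite{LTT}. So is the sequence $a_n$, except that for $r>1$ their third term carries an extra factor $\Delta_n^{-\iota}$.

\subsection{Block averages and the continuous volatility case}\label{sec:rc}

The local estimates are naturally compared with block averages. Define
\[
\bV_{n,i}=\frac1{u_n}\int_{I_i}V_s\,ds,\qquad e_n=\max_i|\hV_{n,i}-\bV_{n,i}|.
\]
The following bound holds whether or not $V$ jumps.

\begin{lemma}\label{lem:avg}
$e_n=O_p(a_n)$.
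\end{lemma}

For continuous $V$ it gives Theorem 2 of \cite{LTT}, which again is not needed in what follows.

\begin{theorem}\label{thm:cont}
If Assumption C\/$'$ holds and $V$ is continuous on $[0,T]$, then $\sup_{t\le T}|\hV_t-V_t|=O_p(a_n)$.
\end{theorem}

\subsection{The general case}\label{sec:rd}

Say that a block \emph{crosses} the interval $[c,c']$ if, on that block, $V$ takes both a value $\le c$ and a value $\ge c'$. For $\eps>0$, let
\[
N_n(\eps)=\max_{l\in\mathbb Z}\#\bigl\{i: I_i\text{ crosses }[l\eps,(l+1)\eps]\bigr\}.
\]

\begin{lemma}\label{lem:cross}
Under Assumption C, $N_n(\eps_n)=O_p(\eps_n^{-1-\kappa})$ for every $\kappa>0$ and every nonrandom positive sequence $\eps_n\to0$.
\end{lemma}

The two lemmas combine to give the main theorem.

\begin{theorem}\label{thm:main}
Under Assumptions A and C and condition (\ref{eq:gamma}), there are positive random variables $\xi_n=O_p(a_n)$ such that
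\begin{equation}\label{eq:levy}
F_T(x-\xi_n)-\xi_n\le\hF(x)\le F_T(x+\xi_n)+\xi_n\qquad\text{for all }x\in\R.
\end{equation}
In consequence:
\begin{enumerate}
\item[\textup{(a)}] under Assumption B, $\hF(x)-F_T(x)=O_p(a_n)$;
\item[\textup{(b)}] under Assumption B\/$'$, $\sup_x|\hF(x)-F_T(x)|=O_p(a_n)$;
\item[\textup{(c)}] under Assumption B\/$'$, $\hQ(\alpha)-Q_T(\alpha)=O_p(a_n)$ for every $\alpha\in(0,T)$ such that $f_T(Q_T(\alpha))>0$ a.s.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems 4 and 5 of \cite{LTT} assert (a)--(c) under Assumption C$'$, with $a_n$ replaced by a sequence
\[
d_n\ge a_n\vee\Delta_n^{(1-\gamma)/(1+\tilde r)-\iota}.
\]
They are therefore contained in Theorem~\ref{thm:main}, which also shows that $d_n$ is not always the optimal rate. For instance, let $X$ be continuous and $\tilde r>1$. The best choice of $\gamma$ gives $d_n=\Delta_n^{1/(3+\tilde r)-\iota}$, whereas $\gamma=1/2$ gives $a_n=\Delta_n^{1/4-\iota}$.
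\end{remark}

\section{Conclusion}\label{sec:concl}

The error bounds of \cite{LTT} for the volatility occupation time follow from a bound for block averages and a count of crossings. The count shows that the rate obtained there for continuous volatility persists for any semimartingale volatility. We make no claim that $a_n$ is optimal, and we do not revisit the extreme value limit or the kernel density estimator of \cite{LTT}.

\section{Proofs}\label{sec:pf}

Constants denoted by $K$ do not depend on $n$ or on the indices $i,j,l$. Our main tool is the Burkholder--Davis--Gundy (BDG) inequality: $\|M_t\|_q\le K_q\|[M]_t^{1/2}\|_q$ for $q\ge1$ and any local martingale $M$ starting at zero. We combine it with the bound
\begin{equation}\label{eq:max}
\Bigl\|\max_{i\le N}|\zeta_i|\Bigr\|_q\le N^{1/q}\max_{i\le N}\|\zeta_i\|_q,
\end{equation}
obtained by replacing a maximum of $q$th powers by their sum.

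When estimating the error of $\hV$, we may use the usual localization and assume the following.

\begin{ass}{S}
The processes $b$ and $\sigma$ are bounded, $|\delta(t,z)|\le\Gamma(z)$ for a bounded function $\Gamma$ with $\int\Gamma^r\,d\lambda<\infty$, and $1/m\le\alpha_{n,t}\le m$ for a constant $m$.
\end{ass}

To see this, take a stopping time $\tau\le\tau_m$ before which $b$ and $\sigma$ are bounded, and set all coefficients to zero afterwards. Delete the jumps larger than $m$, put $\Gamma=m(\Gamma_m\wedge1)$, and clip $\alpha_{n,t}$ to $[1/m,m]$. For large $m$ and $\tau$, this changes $X$, $V$ and the thresholds on $[0,T]$ only with arbitrarily small probability, uniformly in $n$. Assumptions B, B$'$, C and C$'$ will be applied only to the original process.

Write $X=Z+Y$, where $Y_t=\int_0^t\!\int\delta\,d\mu$ if $r\le1$ and $Y_t=\int_0^t\!\int\delta\,d(\mu-\nu)$ if $r>1$. If $X$ is continuous, then $Y=0$. In every case $dZ_t=b'_t\,dt+\sigma_t\,dW_t$ with $b'$ bounded, so $\|Z_t-Z_s\|_q\le K_q|t-s|^{1/2}$ on $[0,T]$ for $q\ge2$. We compare both $\bV_{n,i}$ and $\hV_{n,i}$ with
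\[
\tV_{n,i}=\frac1{u_n}\sum_{j\in\mathcal J_i}(\Delta_j^nZ)^2.
\]

First, It\^o's formula gives $\tV_{n,i}-\bV_{n,i}=2u_n^{-1}\int_{I_i}(Z_s-Z_{\lfloor s/\Delta_n\rfloor\Delta_n})\,dZ_s$. The integrand has $L_q$ norm at most $K_q\Delta_n^{1/2}$. By the inequalities of Minkowski and BDG,
\begin{equation}\label{eq:cont}
\|\tV_{n,i}-\bV_{n,i}\|_q\le K_qu_n^{-1}\bigl(u_n\Delta_n^{1/2}+(u_n\Delta_n)^{1/2}\bigr)\le K_qk_n^{-1/2}.
\end{equation}

Second, (\ref{eq:max}) with $q$ large gives
\begin{equation}\label{eq:small}
\max_j|\Delta_j^nZ|=O_p(\Delta_n^{1/2-1/q})=o_p(\Delta_n^\varpi).
\end{equation}
For real numbers $c,y,v$ with $|c|\le v/2$, and with $w=|y|\wedge v$, we have
\[
\bigl|(c+y)^21_{\{|c+y|\le v\}}-c^2\bigr|\le2|c|w+4w^2.
\]
Indeed, if $|y|\le v/2$, the left side equals $|2cy+y^2|$; otherwise it is at most $v^2\le4w^2$. Put $\bar v_n=m\Delta_n^\varpi$ and $w_j=|\Delta_j^nY|\wedge\bar v_n$. By (\ref{eq:small}), w.p.a.1 we have for all $i$ at once
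\begin{equation}\label{eq:jump}
|\hV_{n,i}-\tV_{n,i}|\le\frac1{u_n}\sum_{j\in\mathcal J_i}\bigl(2|\Delta_j^nZ|w_j+4w_j^2\bigr)\le\frac{5\bar v_n}{u_n}\sum_{j\in\mathcal J_i}w_j.
\end{equation}

\subsection{Proof in Section \ref{sec:est}}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Let $D_n=\int_0^{T_n}|\hV_t-V_t|\,dt$. For $\eps>0$, the set of times in $[0,T]$ at which $|\hV_t-V_t|>\eps$ has measure at most $D_n/\eps+u_n$. Hence
\[
\sup_x|\hF(x)-F_T(x)|\le\sup_x\bigl(F_T(x+\eps)-F_T(x)\bigr)+D_n/\eps+u_n.
\]
Since $F_T$ is uniformly continuous, it suffices to show $D_n\pto0$, and for this we may use Assumption S.

As $V$ is c\`adl\`ag, $\sum_i\int_{I_i}|\bV_{n,i}-V_t|\,dt\to0$ by bounded convergence. Also $\sum_j(\Delta_j^nZ)^2=O_p(1)$. By (\ref{eq:cont}), (\ref{eq:jump}) and the Cauchy--Schwarz inequality, it remains to show $\sum_jw_j^2\pto0$. For $\eta>0$, let $Y'_t=\int_0^t\!\int\delta1_{\{\Gamma\le\eta\}}\,d(\mu-\nu)$. Because $\lambda(\Gamma>\eta)<\infty$, the process $Y-Y'$ has finite total variation on $[0,T]$, and
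\[
\sum_jw_j^2\le2\sum_j(\Delta_j^nY')^2+2\bar v_n\int_0^T|d(Y-Y')_t|.
\]
The last term tends to zero. The first has mean at most $2T\int_{\{\Gamma\le\eta\}}\Gamma^2\,d\lambda$, which vanishes as $\eta\downarrow0$.
\end{proof}

\subsection{Proofs in Section \ref{sec:rc}}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
By (\ref{eq:max}) and (\ref{eq:cont}) with $q$ large, $\max_i|\tV_{n,i}-\bV_{n,i}|=O_p(\Delta_n^{\gamma/2-\iota})$. If $X$ is continuous, then $w_j=0$ in (\ref{eq:jump}) and the proof is complete. Otherwise we use
\[
\E w_j^p\le K\Delta_n\bar v_n^{\,p-r}.
\]
To verify this, let the double integrals run over $((j-1)\Delta_n,j\Delta_n]\times\R$. If $r\le1$, then
\[
w_j\le\iint(\Gamma\wedge\bar v_n)\,d\mu\le\bar v_n^{1-r}\iint\Gamma^r\,d\mu,
\]
and we take expectations. If $r>1$, then BDG and $r/2\le1$ give
\[
\E|\Delta_j^nY|^r\le K\,\E\Bigl(\iint\Gamma^2\,d\mu\Bigr)^{r/2}\le K\,\E\iint\Gamma^r\,d\mu\le K\Delta_n.
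\]
The right side of (\ref{eq:jump}) thus has $L_p$ norm at most $K\Delta_n^{1/p-1}\bar v_n^{2-r/p}$. By (\ref{eq:max}), its maximum over the blocks is
\[
O_p\bigl(u_n^{-1/p}\Delta_n^{1/p-1}\bar v_n^{2-r/p}\bigr)=O_p\bigl(\Delta_n^{(\gamma-r\varpi)/p-(1-2\varpi)}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Since $V$ has no jumps, the predictable function $2\sigma_{t-}\tilde\delta+\tilde\delta^2$ vanishes $\mu$-a.e.\ on $[0,T]\times\R$, and hence $\nu$-a.e. In particular $|\tilde\delta|\le2|\sigma_{t-}|$ holds $\nu$-a.e. It\^o's formula then gives
\[
dV_t=\Bigl(2\sigma_t\tilde b_t+\tilde\sigma_t^2+(\tilde\sigma_t')^2+\int\tilde\delta(t,z)^2\lambda(dz)\Bigr)dt+2\sigma_t(\tilde\sigma_t\,dW_t+\tilde\sigma'_t\,dW'_t),
\]
with coefficients that are locally bounded up to null sets. After stopping, BDG and Kolmogorov's continuity criterion show that the paths of $V$ are H\"older of every order below $1/2$. Each $t\le T$ lies within $2u_n$ of every point of the block that defines $\hV_t$. Therefore $\sup_{t\le T}|\hV_t-V_t|\le e_n+O_p(u_n^{1/2-\iota})=O_p(a_n)$.
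\end{proof}

\subsection{Proofs in Section \ref{sec:rd}}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
Write $\eps=\eps_n$. For each $l$, define stopping times by $R_0=0$ and
\[
S_j=\inf\{t\ge R_{j-1}:V_t\le l\eps\},\qquad R_j=\inf\{t\ge S_j:V_t\ge(l+1)\eps\}.
\]
Then $U_l=\#\{j\ge1:R_j\le T\}$ is the number of upcrossings of $[l\eps,(l+1)\eps]$. Group the blocks that cross this interval into consecutive pairs. A low value in the first block of a pair and a high value in the second form an upcrossing. So at most $2U_l+1$ blocks cross the interval.

The process $H^l=\sum_{j\ge1}1_{(S_j,R_j]}$ is predictable with values in $\{0,1\}$. By right-continuity, each completed upcrossing contributes at least $\eps$ to $\int_0^TH^l\,dV$. Since $V\ge0$, an unfinished one contributes at least $-\sup_{t\le T}V_t$. Hence
\begin{equation}\label{eq:doob}
\eps U_l\le\sup_{t\le T}V_t+\int_0^TH^l_t\,dV_t.
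\end{equation}

Any semimartingale can be written as $V=V_0+M+A$, where $A$ has finite variation and $M$ is a local martingale with $M_0=0$ and jumps bounded by one (see Proposition I.4.17 of \cite{JS}). Fix $L>0$ and let $\tau=\inf\{t:[M]_t>L\}$. The event
\[
\Bigl\{\tau>T,\ \sup_{t\le T}V_t\le L,\ \int_0^T|dA_t|\le L\Bigr\}
\]
does not depend on $n$, and its probability tends to one as $L\to\infty$. On this event only the intervals with $0\le l\le L/\eps$ can be crossed, so (\ref{eq:doob}) yields
\[
N_n(\eps)\le1+\frac2\eps\Bigl(2L+\max_{0\le l\le L/\eps}\Bigl|\int_0^{T\wedge\tau}H^l_t\,dM_t\Bigr|\Bigr).
\]
As $[M]_{T\wedge\tau}\le L+1$, BDG bounds the $L_q$ norm of each integral by $K_q\sqrt{L+1}$. By (\ref{eq:max}) the maximum is $O_p(\eps^{-1/q})$, and we take $q\ge1\vee\kappa^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta_n=e_n+2a_n$ and $\rho_n=u_n(N_n(a_n)+1)$. By Lemma~\ref{lem:avg}, $\theta_n=O_p(a_n)$. By (\ref{eq:an}), $u_n\le Ka_n^2\Delta_n^{2\iota}$ and $a_n\ge\Delta_n^{1/2}$ for large $n$. Lemma~\ref{lem:cross} with $\kappa=4\iota$ therefore gives $\rho_n=O_p(a_n)$.

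Fix $x$. The interval $[x+e_n,x+\theta_n]$ has length $2a_n$, so it contains some $[la_n,(l+1)a_n]$ and is crossed by at most $N_n(a_n)$ blocks. If $\hV_{n,i}\le x$, then $\bV_{n,i}\le x+e_n$, so $V$ takes a value $\le x+e_n$ on $I_i$. Unless $I_i$ is one of the crossing blocks, it follows that $V<x+\theta_n$ on all of $I_i$. Since $T-T_n<u_n$, we obtain
\[
\hF(x)\le F_T(x+\theta_n)+\rho_n.
\]
In the same way, if $\hV_{n,i}>x$, then $V>x-\theta_n$ on all of $I_i$ unless $I_i$ crosses $[x-\theta_n,x-e_n]$. Thus
\[
T-\hF(x)\le T-F_T(x-\theta_n)+\rho_n.
\]
This proves (\ref{eq:levy}) with $\xi_n=\theta_n\vee\rho_n$.

(a) As $F_T$ is bounded and differentiable at $x$, the variable $\Lambda=\sup_{y\ne x}|F_T(y)-F_T(x)|/|y-x|$ is a.s.\ finite. By (\ref{eq:levy}), $|\hF(x)-F_T(x)|\le(\Lambda+1)\xi_n$.

(b) The path of $V$ is bounded on $[0,T]$, so $f_T$ is continuous with compact support. The bound in (a) then holds for all $x$ with $\Lambda=\sup_yf_T(y)<\infty$.

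(c) Write $Q=Q_T(\alpha)$ and $h_n=2\xi_n/f_T(Q)$. We have $F_T(Q)=\alpha$ and $h_n\pto0$. Differentiability at $Q$ shows that, w.p.a.1, $F_T(Q-h_n)<\alpha-\xi_n$ and $F_T(Q+h_n)>\alpha+\xi_n$. By (\ref{eq:levy}),
\[
\hF(Q-h_n-\xi_n)<\alpha<\hF(Q+h_n+\xi_n).
\]
Hence, w.p.a.1, $|\hQ(\alpha)-Q|\le h_n+\xi_n=O_p(a_n)$.
\end{proof}

\end{document}
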